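# Finite-energy solutions of the Nordström–Vlasov system: existence, Lagrangian structure and conservation of energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the three-dimensional Nordström–Vlasov system has a global renormalized solution for all data of finite mass and finite energy. The earlier existence theorem of Calogero and Rein requires a bounded particle density and field data in $H^s\times H^{s-1}$ with $s>3/2$, and gives only an energy inequality. We also show that every weak solution in their class is transported by a measure-preserving flow and conserves energy, which answers a question left open in their paper. Energy conservation extends to densities in $L^r$, $r>5/2$. For classical data the renormalized solution is unique.

## 1. Introduction

For $(t,x,p)\in\mathbb R\times\mathbb R^3\times\mathbb R^3$ write
$$\gamma=\langle p\rangle=\sqrt{1+|p|^2},\quad v=p/\gamma,\quad S=\partial_t+v\cdot\nabla_x,\quad \partial=(\partial_t,\nabla_x),\quad \Box=\partial_t^2-\Delta_x .$$
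Given $\phi(t,x)$, set
$$G=-(S\phi)p-\gamma^{-1}\nabla_x\phi,\qquad L_\phi u=Su+\operatorname{div}_p(Gu)+3uS\phi .$$
Since $\operatorname{div}_pG=-3S\phi$, the operator $L_\phi$ is the weak form of $S+G\cdot\nabla_p$. The Nordström–Vlasov system is
$$\Box\phi=-\mu,\qquad \mu=\int f\,\frac{dp}{\gamma},\qquad L_\phi f=4fS\phi, \tag{1.1}$$
with $(f,\phi,\partial_t\phi)|_{t=0}=(f_0,\phi_0,\phi_1)$.

We also use the canonical momentum $q=e^\phi p$ and the functions
$$F(t,x,q)=e^{-4\phi}f(t,x,e^{-\phi}q),\qquad H=\sqrt{e^{2\phi}+|q|^2}=e^\phi\gamma,$$
$$b=(\nabla_qH,-\nabla_xH)=\Big(\frac qH,\,-\frac{e^{2\phi}}H\nabla_x\phi\Big).$$
Formally, $F$ is constant along the integral curves of the divergence-free field $b$. We have $F\,dq=e^{-\phi}f\,dp$ and $\mu=\int e^{2\phi}H^{-1}F\,dq$. The mass, kinetic energy and total energy are
$$\mathcal M=\iint F\,dq\,dx,\qquad K=\iint\gamma f\,dp\,dx=\iint HF\,dq\,dx,\qquad \mathcal E=K+\tfrac12\|\partial\phi\|_2^2 .$$
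We write $F_0$ for the initial value of $F$, and $L^1_{\rm kin}=L^1(\gamma\,dp\,dx)$.

### Previous results

Calogero and Rein [CR] constructed global distributional solutions for
$$0\le f_0\in L^1_{\rm kin}\cap L^\infty,\qquad(\phi_0,\phi_1)\in H^s\times H^{s-1},\quad s>3/2. \tag{1.2}$$
Their solutions are weakly continuous in time, conserve mass for almost every $t$, and satisfy $\mathcal E(t)\le\mathcal E(0)$. They left energy conservation and uniqueness open. To our knowledge, this has remained the best result on weak solutions of the three-dimensional Cauchy problem.

Calogero [C] proved that there is a unique global classical solution $(f,\phi)\in C^1\times C^2$ when
$$0\le f_0\in C_c^1,\qquad\phi_0\in C_b^3\cap H^1,\qquad\phi_1\in C_b^2\cap L^2. \tag{1.3}$$
It conserves mass and energy. X. Wang [XW] treated small regular data without compact support.

For related systems, Jabin and Masmoudi [JM] constructed a flow for relativistic particles in a given *vacuum* electromagnetic field with data in $L^1\cap L^2$. For the coupled relativistic Vlasov–Maxwell system, Bardos, Besse and Nguyen [BBN] proved renormalization under additional regularity assumptions. For Vlasov–Poisson, the Lagrangian structure of weak solutions is due to Ambrosio, Colombo and Figalli [ACF], and energy conservation for bounded weak solutions to Z. Wang [ZW1].

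### New results

Our standing assumption is that mass and energy are finite:
$$\phi_0\in\dot H^1(\mathbb R^3),\qquad\phi_1\in L^2(\mathbb R^3),\qquad f_0\ge0,\qquad\iint(\gamma+e^{-\phi_0})f_0\,dp\,dx<\infty. \tag{1.4}$$
Here $\dot H^1=\{\phi_0\in L^6:\nabla\phi_0\in L^2\}$. Let
$$\mathcal W=\{\phi\in H^1_{\rm loc}(\mathbb R^4):\ \partial\phi\in L^\infty_{\rm loc}(\mathbb R;L^2(\mathbb R^3)),\ \Box\phi\in L^1_{\rm loc}(\mathbb R^4)\}\subset C(\mathbb R;L^2_{\rm loc}).$$
Let $\mathcal B$ be the set of $\beta\in C^1([0,\infty))$ that are constant for large arguments.

**Definition.** A *renormalized solution* is a pair $f\ge0$, $\phi\in\mathcal W$ such that:

- $t\mapsto f(t)$ is continuous for local convergence in measure, $t\mapsto\partial\phi(t)$ is weakly continuous in $L^2$, and the data are attained;
- $\mathcal E$ is bounded on bounded time intervals;
- in the sense of distributions, $\Box\phi=-\mu$ and
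$$L_\phi\beta(f)=4f\beta'(f)S\phi\qquad\text{for all }\beta\in\mathcal B. \tag{1.5}$$

Every distributional solution in the class of [CR] is a renormalized solution. This follows from Proposition 9 below.

**Theorem 1 (existence).** For all data (1.4) there is a global renormalized solution. It satisfies $F\in C(\mathbb R;L^1(\mathbb R^6))$, and $\mathcal M(t)=\mathcal M(0)$ and $\mathcal E(t)\le\mathcal E(0)$ for every $t$. It also satisfies
$$\partial_t\int F\,dq+\operatorname{div}_x\int\frac qHF\,dq=0 .$$

Let $\phi_{\rm hom}$ be the free wave with data $(\phi_0,\phi_1)$. The next two theorems assume that
$$\phi_{\rm hom}\text{ is bounded above on }[-T,T]\times\mathbb R^3\text{ for every }T. \tag{U}$$
This holds under (1.2) and under (1.3).

**Theorem 2 (Lagrangian structure).** Assume (1.4) and (U). For every renormalized solution, $b$ has a unique global measure-preserving flow $Z_t$, and $F(t)=F_0\circ Z_t^{-1}$ for all $t$. In particular, $\iint\Phi(F)\,dq\,dx$ is conserved for every Borel $\Phi\ge0$. If $F_0\in L^2$, then (1.1) holds in the sense of distributions.

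**Theorem 3 (energy conservation).** Assume (1.4), (U), and $F_0\in L^r$ for some $r>5/2$. Then every renormalized solution satisfies
$$\mathcal E(t)=\mathcal E(0)\qquad\text{for all }t\in\mathbb R .$$
Moreover, $\mu\in L^2_{\rm loc}(\mathbb R;L^2)$ and $(f,\partial\phi)\in C(\mathbb R;L^1_{\rm kin}\times L^2)$, and the local law
$$\partial_t\Big(\int\gamma f\,dp+\tfrac12|\partial\phi|^2\Big)+\operatorname{div}_x\Big(\int pf\,dp-\partial_t\phi\nabla_x\phi\Big)=0 \tag{1.6}$$
holds in the sense of distributions.

**Theorem 4 (weak–strong uniqueness).** For data (1.3), the classical solution is the only renormalized solution.

For data (1.2), Theorems 1–3 contain the theorem of [CR]. They replace its energy inequality by equality and its weak continuity by strong continuity, for every solution in that class. We do not prove uniqueness for general rough data, nor energy equality under (1.4) alone.

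### Method and quoted results

The force $G$ is only in $L^2_{\rm loc}$, so the theory of Sobolev vector fields does not apply. We split $G=SA+B$, where $A\in H^1$ and $\partial B$ is a singular integral of an $L^1$ function. We then use $A$ to correct the distance between two trajectories.

The splitting uses that particles are slower than light, as in [BGP, JM]. The logarithmic functional comes from [CDL], and the treatment of singular integrals from [BC]. Truncation of $F$ by levels is used as in [ACF]. The idea of applying Serre's inequality to the kinetic tensor alone, together with a lower bound for its determinant, appears in [ZW1, ZW2]. We use a Lorentz-invariant lower bound and apply it to each superlevel set of $F$.

Besides Calogero's theorem and standard Calderón–Zygmund theory [St], we use three results.

**Superposition** [AC, §3]. Let $(\nu_t)_{|t|\le T}$ be a weakly continuous family of nonnegative measures on $\mathbb R^d$ with bounded mass. Suppose $\partial_t\nu+\operatorname{div}(c\nu)=0$, where $c$ is Borel and $\iint|c|(1+|y|)^{-1}d\nu_t\,dt<\infty$. Then some finite measure on absolutely continuous integral curves of $c$ has time marginals $\nu_t$.

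**Averaging** [DL; CR, §3, Step 4]. Suppose $Su_n=g_n+\operatorname{div}_pg_n'$, with $u_n,g_n,g_n'$ bounded in $L^2_{\rm loc}(\mathbb R^7)$. Then $\int u_n\psi(p)\,dp$ is relatively compact in $L^2_{\rm loc}(\mathbb R^4)$ for each $\psi\in C_c^\infty$.

**Serre's inequality** [Se1; Se2, Theorem 1.1]. Let $\Sigma\in L^1(\mathbb R^4)$ take values in the symmetric positive semidefinite $4\times4$ matrices. If its row-wise divergence is a finite measure, then
$$\int(\det\Sigma)^{1/3}\le C\,\big(|\operatorname{Div}\Sigma|(\mathbb R^4)\big)^{4/3}.$$

## 2. Uniqueness of characteristics

**Lemma 5.** Let $\phi\in H^1(\mathbb R^4)$ with $\sigma=\Box\phi\in L^1(\mathbb R^4)$. Let $R>0$, and let $V=H^4(\{|p|<R\};\mathbb R^3)$, which embeds in $C_b^2$. Then $G=SA+B$ for $|p|<R$, with $A\in H^1(\mathbb R^4;V)$, and for all $z,z'\in\mathbb R^4$ outside a null set,
$$\begin{aligned}
\|G(z)\|_V+\|B(z)\|_V+\|\partial A(z)\|_V&\le m(z),\\
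\|A(z)-A(z')\|_V&\le|z-z'|\,(m(z)+m(z')),\\
\|B(z)-B(z')\|_V&\le|z-z'|\,(\kappa(z)+\kappa(z')).
\end{aligned}$$
Here $m\in L^2(\mathbb R^4)$, and $|\{\kappa>\lambda\}|=o(1/\lambda)$ as $\lambda\to\infty$.

*Proof.* We have $G=\sum_\alpha g_\alpha(p)\partial_\alpha\phi$ with smooth $g_\alpha$. Let $\zeta=(\tau,\xi)$ be the space-time frequency, and fix $R/\langle R\rangle<c_1<c_2<1$. Choose a smooth even function $a(\zeta)$, homogeneous of degree zero for $|\zeta|\ge2$, with
$$a=1\ \text{ if }|\zeta|\le1\text{ or }|\tau|\le c_1|\xi|,\qquad a=0\ \text{ if }|\zeta|\ge2\text{ and }|\tau|\ge c_2|\xi| .$$
Define
$$\widehat B=a\widehat G,\qquad\widehat A=\frac{1-a}{i(\tau+v\cdot\xi)}\,\widehat G .$$
On the support of $1-a$ we have $|\tau+v\cdot\xi|\ge c\langle\zeta\rangle$ for $|p|<R$. So the second multiplier and all its $p$-derivatives are $O(\langle\zeta\rangle^{-1})$, and $A\in H^1(\mathbb R^4;V)$.

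Let $M$ be the Hardy–Littlewood maximal operator on $\mathbb R^4$. Scalar Sobolev functions satisfy
$$|w(z)-w(z')|\le C|z-z'|\,\big(M|\partial w|(z)+M|\partial w|(z')\big).$$
Apply this to $\langle A,e\rangle_V$ for a countable dense set of unit vectors $e$. The first two estimates follow with $m=\|G\|_V+\|B\|_V+CM\|\partial A\|_V$.

For $B$, write $a=a_0+a_1$ with $a_0\in C_c^\infty$ and $a_1$ supported in $|\zeta|\ge2$. The $a_0$ part is Lipschitz and contributes a constant to $\kappa$.

The symbol of $\Box$ is elliptic on the support of $a_1$. Hence $a_1(D)\partial_\alpha\phi=k*\sigma$, where $\widehat k$ is a symbol of order $-1$. In particular $k\in L^1$ and $|\partial^jk(z)|\le C_j|z|^{-3-j}$.

Let $\varrho=|z-z'|$. In $k*\sigma(z)-k*\sigma(z')$, the region $|w-z|\le2\varrho$ contributes at most $C\varrho(M\sigma(z)+M\sigma(z'))$. By Taylor's formula, the remaining region contributes at most $\varrho\,\mathcal T\sigma(z)+C\varrho M\sigma(z)$, where
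$$\mathcal T\sigma(z)=\sup_{\epsilon>0}\Big|\int_{|z-w|>\epsilon}\partial k(z-w)\sigma(w)\,dw\Big| .$$
This is the maximal truncation of an $L^2$-bounded Calderón–Zygmund operator. Thus $\mathcal T$, like $M$, is of weak type $(1,1)$ and bounded on $L^2$. Writing $\sigma$ as the sum of an $L^2$ function and a function of arbitrarily small $L^1$ norm gives $|\{\mathcal T\sigma+M\sigma>\lambda\}|=o(1/\lambda)$. ∎

Let $\mathcal W^+$ consist of those $\phi\in\mathcal W$ that are bounded above on every slab $[-T,T]\times\mathbb R^3$. Fix $\phi\in\mathcal W^+$ for the rest of this section.

Consider a finite measure space $(\Omega,\eta)$ and a measurable family of absolutely continuous integral curves $\Gamma_\omega=(X,Q)$ of $b$, defined on compact intervals $I_\omega\subset[-T,T]$. Call the family *regular* if $\Omega$ is, up to a null set, a countable union of sets $\Omega'$ satisfying
$$\int_{\Omega'}\int_{I_\omega}\psi(t,\Gamma_\omega(t))\,dt\,d\eta\le C_{\Omega'}\int_{\mathbb R^7}\psi\qquad\text{for all }\psi\ge0. \tag{2.1}$$
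Each curve is bounded, so by subdividing we may assume the curves are uniformly bounded on $\Omega'$. The image of $dt\,d\eta$ under $(t,X)$ then has bounded density on $\mathbb R^4$.

Let $w\in H^1_{\rm loc}(\mathbb R^4)$, with values in $\mathbb R$ or $V$. Choose smooth $w_j$ with $\sum_j\|w_j-w\|_{H^1}<\infty$ on every ball, and use $\lim_jw_j$ as the representative of $w$. It agrees a.e. with the trace of $w$ on every time slice.

For almost every nondegenerate curve of a regular family, $w_j(t,X(t))$ converges in $H^1(I_\omega)$, hence uniformly. Therefore
$$t\mapsto w(t,X(t))\text{ is absolutely continuous, with derivative }(\partial_t+\dot X\cdot\nabla_x)w. \tag{2.2}$$
In particular $P=e^{-\phi(t,X)}Q$ is absolutely continuous, and $\dot X=v(P)$, $\dot P=G(t,X,P)$.

**Proposition 6.** Let $\Gamma^1,\Gamma^2$ be regular families with the same $\Omega$, $\eta$ and $I_\omega$. For almost every $\omega$, the two curves either coincide or differ at every time.

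*Proof.* By subdividing $\Omega$, assume that (2.1) holds on $\Omega$ for both families and that $|X_i|,|Q_i|,|P_i|<R$. Apply Lemma 5 to $\phi$ times a cutoff equal to one near $[-T,T]\times\{|x|\le R\}$. Write $A_{ij}=A(t,X_i,P_j)$, and similarly for $B$, $G$ and derivatives of $A$. Set
$$U=P_1-P_2-(A_{11}-A_{21}),\qquad D=|X_1-X_2|+|U| .$$
By (2.2), $D$ is absolutely continuous. It vanishes exactly when the curves meet. Using $SA=G-B$, we find
$$\begin{aligned}
\dot U={}&(B_{11}-B_{21})+(G_{21}-G_{22})\\
&+(v(P_2)-v(P_1))\cdot\nabla_xA_{21}-G_{11}\cdot(\nabla_pA_{11}-\nabla_pA_{21}).
\end{aligned}$$

Put $\bar m=1+m(t,X_1)+m(t,X_2)$ and $\bar\kappa=\kappa(t,X_1)+\kappa(t,X_2)$. Lemma 5 gives
$$|\dot X_1-\dot X_2|\le|P_1-P_2|\le C\bar mD .$$
The first term of $\dot U$ is bounded by $C\min(\bar\kappa D,\bar m)$. Each of the other three is bounded by $C\bar m^2D$. Hence, if $D$ vanishes somewhere, then for $0<\delta<1$,
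$$\log\Big(1+\frac{\max D}\delta\Big)\le C\int_{I_\omega}\Big(\bar m^2+\min\big(\bar\kappa,\bar m/\delta\big)\Big)dt. \tag{2.3}$$

For the finite measure $\nu=dt\,d\eta$ we have $\bar m\in L^2(\nu)$ and $\nu\{\bar\kappa>\lambda\}=o(1/\lambda)$. Consequently,
$$\int\min(\bar\kappa,\bar m/\delta)\,d\nu\le C+\int_1^{\delta^{-2}}\nu\{\bar\kappa>\lambda\}\,d\lambda+\int_{\delta^{-2}}^\infty\frac{C\,d\lambda}{\delta^2\lambda^2}=o(|\log\delta|).$$
Integrate (2.3) over the set where $\min D=0<\max D$, divide by $|\log\delta|$, and let $\delta\to0$. By Fatou's lemma, this set is null. ∎

## 3. The flow and the chain rule

Write $y=(x,q)$. The next proof follows Ambrosio's construction of flows (see [AC]).

**Proposition 7.** Let $\phi\in\mathcal W^+$. There is a map $Z_t(y)$, unique up to a null set of $y$, with the following properties. For a.e. $y$, the curve $t\mapsto Z_t(y)$ is a global integral curve of $b$ with $Z_0(y)=y$. Each $Z_t$ preserves Lebesgue measure and is invertible a.e.

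*Proof.* On $[-T,T]$ we have
$$e^{2\phi}/H\le\min(e^\phi,e^{2\phi}/|q|)\le C\langle q\rangle^{-1}. \tag{3.1}$$
Fix $|s|\le T$ and a ball $E\subset\mathbb R^6$. Mollifications of $b$ are smooth, bounded and divergence free. Solving their continuity equations and taking a weak limit, we obtain a weakly continuous solution of $\partial_tu+\operatorname{div}(bu)=0$ with
$$u(s)=\mathbf 1_E,\qquad0\le u\le1,\qquad\|u(t)\|_1\le|E| .$$
By (3.1),
$$\int\frac{|b|u}{1+|y|}\,dy\le\|u\|_1+C\|u\|_2\,\|\nabla_x\phi\|_{L^2_x}\,\|\langle q\rangle^{-2}\|_{L^2_q}\le C .$$

Superposition gives a measure $\int_E\eta_y\,dy$ on integral curves, where $\eta_y$ is a probability measure on curves with $\Gamma(s)=y$. Apply Proposition 6 to pairs of curves distributed according to $\int_E\eta_y\otimes\eta_y\,dy$. It shows that $\eta_y$ is a Dirac mass for a.e. $y$. It also shows that the constructions for different $E$ and $T$ agree.

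We thus obtain maps $Z_{t,s}$ with $(Z_{t,s})_\#dy\le dy$. The regular families $Z_{t,s'}(y)$ and $Z_{t,s}(Z_{s,s'}(y))$ meet at $t=s$, so they coincide. Hence $Z_{0,s}$ and $Z_{s,0}$ are inverse to each other a.e., and
$$dy=(Z_{s,0})_\#(Z_{0,s})_\#dy\le(Z_{s,0})_\#dy\le dy .$$
Take $Z_t=Z_{t,0}$. Uniqueness follows from Proposition 6. ∎

The isometries $w\mapsto w\circ Z_t$ of $L^1$ are strongly continuous in $t$, as one checks on $C_c$. Hence so are their inverses. It follows that $\Psi(t,y)=(t,Z_t(y))$ preserves measure on $\mathbb R^7$ and has a measurable a.e. inverse.

**Proposition 8.** Let $\phi\in\mathcal W^+$, $u\in L^\infty_{\rm loc}(\mathbb R^7)$ and $g\in L^1_{\rm loc}(\mathbb R^7)$. Then
$$\partial_tu+\operatorname{div}(bu)=g \tag{3.2}$$
holds if and only if, for a.e. $y$, $\partial_t(u\circ\Psi)(\cdot,y)=(g\circ\Psi)(\cdot,y)$ in $\mathcal D'(\mathbb R)$. In this case $u$ has a representative in $C(\mathbb R;L^1_{\rm loc})$.

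*Proof.* For sufficiency, change variables by $\Psi$ in the weak form of (3.2) and integrate by parts in $t$.

For necessity, add a constant to $u$ and multiply by a smooth cutoff. This reduces the claim to the case where $u\ge0$ and $u,g$ are compactly supported in $(-T,T)\times\mathbb R^6$. Take $u$ weakly continuous in $t$.

We remove the source by adding a variable $s\in\mathbb R$. With $g=g^+-g^-$, set
$$\nu_t=u(t,y)\,dy\,\delta_0(ds)+\big[g^+(t-s,y)\mathbf 1_{s<0}+g^-(t-s,y)\mathbf 1_{s>0}\big]dy\,ds .$$
Applying $\partial_t+\partial_s$ to the bracket gives $-g\,\delta_0(ds)$. So $\nu_t$ solves the continuity equation with velocity $(b,0)$ on $\{s=0\}$ and $(0,1)$ elsewhere. Let $\eta$ be given by superposition.

Almost every curve starts in $s<0$ and ends in $s>0$. It lies in $\{s=0\}$ during a single compact interval $[t^-,t^+]$, where it is an integral curve $\Gamma$ of $b$. Outside this interval its $y$-component is constant. From $\nu_{-T}$ and $\nu_T$ we read off that $(t^-,\Gamma(t^-))$ has density $g^+$ and $(t^+,\Gamma(t^+))$ has density $g^-$. The image of $\mathbf 1_{[t^-,t^+]}dt\,d\eta$ under $(t,\Gamma(t))$ has density $u$, so the family $\Gamma$ is regular.

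Define $y^\pm$ by $(t^\pm,y^\pm)=\Psi^{-1}(t^\pm,\Gamma(t^\pm))$. Their laws are absolutely continuous, so the families $Z_t(y^\pm)$ are regular. Proposition 6 gives $\Gamma(t)=Z_t(y^-)$ on $[t^-,t^+]$. Thus $Z_t(y^-)$ and $Z_t(y^+)$ meet at $t^+$. A second application, on $[-T,T]$, gives $y^-=y^+$.

Consequently, for $\psi\in C_c^\infty(\mathbb R^7)$,
$$\int(u\circ\Psi)\,\partial_t\psi=\int\big[\psi(t^+,y^+)-\psi(t^-,y^-)\big]d\eta=-\int(g\circ\Psi)\,\psi .$$
This proves necessity. It also gives $u\circ\Psi\in C(\mathbb R;L^1)$, and hence $u\in C(\mathbb R;L^1)$. ∎

We now return to the variable $p$ and remove the upper bound on $\phi$. We will use the following fact.

**(D)** If $w_n\to w$ on $\mathbb R^6$ and $\theta_n\to\theta$ on $\mathbb R^3$ locally in measure, then $w_n(x,e^{\theta_n(x)}p)\to w(x,e^{\theta(x)}p)$ locally in measure.

To see this, discard the small set of $x$ where $|\theta_n|+|\theta|$ is large. On the remainder the dilations have Jacobians bounded above and below, and Lusin's theorem applies.

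Let $u\in L^\infty_{\rm loc}$, $g\in L^1_{\rm loc}$, and write $\tilde u(t,x,q)=u(t,x,e^{-\phi}q)$. The weak forms of $L_\phi u=g$ and of (3.2) extend by mollification to compactly supported test functions in $H^1\cap L^\infty$. If $\psi(t,x,p)=e^{3\phi}\psi_1(t,x,e^\phi p)$, then
$$S\psi+G\cdot\nabla_p\psi-3\psi S\phi=e^{3\phi}\,(\partial_t\psi_1+b\cdot\nabla_y\psi_1)(t,x,e^\phi p).$$
When $\phi$ is bounded and one of $\psi,\psi_1$ is in $C_c^\infty$, the other is an admissible test function. Thus, for bounded $\phi\in\mathcal W$,
$$L_\phi u=g\iff\partial_t\tilde u+\operatorname{div}(b\tilde u)=\tilde g. \tag{3.3}$$

Fix $\chi\in C_c^\infty((-2,2);[0,1])$ equal to one on $[-1,1]$. Fix a smooth $\Theta$ with $\Theta'$ compactly supported and $\Theta(s)=s$ on $[-2,2]$. For $\phi\in\mathcal W$ put
$$\chi_k=\chi(\phi/k),\qquad\phi^k=k\Theta(\phi/k).$$
The function $\phi^k$ is bounded. It belongs to $\mathcal W$, because mollification gives
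$$\Box\phi^k=\Theta'(\phi/k)\Box\phi+k^{-1}\Theta''(\phi/k)\big(|\partial_t\phi|^2-|\nabla_x\phi|^2\big)\in L^1_{\rm loc}.$$
Moreover, $\partial\phi^k=\partial\phi$ where $\chi_k\ne0$. If $L_\phi u=g$, testing with $\chi_k\psi$ therefore gives
$$L_{\phi^k}(\chi_ku)=\chi_kg+uS\chi_k,\qquad|S\chi_k|\le C|\partial\phi|/k. \tag{3.4}$$

**Proposition 9 (chain rule).** Let $\phi\in\mathcal W$ and $u\in L^\infty_{\rm loc}(\mathbb R^7;\mathbb R^N)$, with $L_\phi u=g\in L^1_{\rm loc}$. Then $u$ has a representative in $C(\mathbb R;L^1_{\rm loc})$, and
$$L_\phi\Phi(u)=\nabla\Phi(u)\cdot g\qquad\text{for all }\Phi\in C^1(\mathbb R^N).$$

*Proof.* For bounded $\phi$, the identity follows from (3.3), Proposition 8 and the chain rule in one variable. Continuity follows from Proposition 8 and (D).

For general $\phi$ we may assume $\Phi(0)=0$, since $L_\phi1=0$. The bounded case and (3.4) give
$$L_\phi\Phi(\chi_ku)=L_{\phi^k}\Phi(\chi_ku)=\nabla\Phi(\chi_ku)\cdot(\chi_kg+uS\chi_k).$$
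Let $k\to\infty$. Continuity passes to the limit because $\chi_ku\to u$ in $L^\infty_{\rm loc}(\mathbb R;L^1_{\rm loc})$, by Chebyshev's inequality for $\phi(t)$. ∎

**Lemma 10.** Let $\phi\in\mathcal W$, let $f\ge0$ be measurable and finite a.e., and put $h=e^{-4\phi}f$. Then (1.5) holds if and only if $L_\phi\beta(h)=0$ for all $\beta\in\mathcal B$.

*Proof.* Fix $\beta$ and $k$. Choose a nondecreasing $\beta_1\in\mathcal B$ that is the identity on so long an interval that $\beta(e^{\pm4\phi^k}\beta_1(s))=\beta(e^{\pm4\phi^k}s)$ for all $s\ge0$.

If (1.5) holds, apply Proposition 9 to $(\phi^k,\beta_1(f))$. With $h^k=e^{-4\phi^k}f$, this gives
$$L_\phi\beta(h^k)=4h^k\beta'(h^k)(S\phi-S\phi^k).$$
Conversely, assume the condition on $h$ and apply Proposition 9 to $(\phi^k,\beta_1(h))$. With $f^k=e^{4\phi^k}h$, this gives
$$L_\phi\beta(f^k)=4f^k\beta'(f^k)S\phi^k .$$
In both cases let $k\to\infty$, using that $s\beta'(s)$ is bounded and $\partial\phi^k\to\partial\phi$ in $L^2_{\rm loc}$. ∎

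## 4. Proof of Theorem 1

**Step 1: approximation.** Choose $C_c^\infty$ data $(F_{0,n},\phi_{0,n},\phi_{1,n})$, with $F_{0,n}\ge0$, that converge to $(F_0,\phi_0,\phi_1)$ in $L^1\times\dot H^1\times L^2$ and whose energies converge to $\mathcal E(0)$.

To obtain them, first truncate $\phi_0$ at heights $\pm j$ and replace $F_0$ by
$$\min(F_0,j)\,\mathbf 1_{\{|y|\le j,\ |\phi_0|\le j\}} .$$
The function $H$ is unchanged where the new density is nonzero, so the kinetic energies converge as $j\to\infty$. For fixed $j$, cut off and mollify. Then take a diagonal sequence.

Let $(f_n,\phi_n)$ be the classical solutions given by [C]. They exist for all $t\in\mathbb R$ by time reversal. By energy conservation and the Arzelà–Ascoli theorem, a subsequence satisfies
$$\phi_n\to\phi\ \text{ in }C_{\rm loc}(\mathbb R;L^2_{\rm loc}),\qquad\partial\phi_n(t)\rightharpoonup\partial\phi(t)\ \text{ in }L^2\text{ for every }t,$$
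with $\partial\phi$ weakly continuous. Here we used that $\|\mu_n(t)\|_1\le C$, so that $\partial_t^2\phi_n$ is bounded in $L^\infty(\mathbb R;H^{-2})$.

**Step 2: truncated densities.** For $j\in\mathbb N$, the functions $u_{n,j}=\min(e^{-4\phi_n}f_n,j)$ solve $L_{\phi_n}u_{n,j}=0$. They are therefore equicontinuous in $t$ as distributions. After extraction, $u_{n,j}(t)\rightharpoonup u_j(t)$ weakly-$*$ for all $t$ and $j$, with $u_j$ weakly-$*$ continuous.

Test the equation with a product $\psi_1(t,x)\psi_2(p)$. Each nonlinear term is a component of $\partial\phi_n$ times a momentum average of $u_{n,j}$. These averages converge strongly in $L^2_{\rm loc}$ by the averaging lemma. Hence
$$L_\phi u_j=0. \tag{4.1}$$

The $u_j$ increase with $j$. Define $h=\sup_ju_j$, $f=e^{4\phi}h$ and $F=\tilde h$.

For $\psi\in C_c(\mathbb R^6)$ and fixed $t$, the functions $e^{3\phi_n}\psi(x,e^{\phi_n}p)$ converge in $L^1(\mathbb R^6)$ to $e^{3\phi}\psi(x,e^{\phi}p)$. Indeed, as $L^1_p$-valued functions of $x$, they converge in measure and have norms independent of $n$. It follows that $\min(F_n(t),j)\rightharpoonup\tilde u_j(t)$ weakly-$*$.

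The classical flows preserve measure, so
$$\|(F_n(t)-j)_+\|_1\le\epsilon_j:=\sup_n\|(F_{0,n}-j)_+\|_1,\qquad\epsilon_j\to0 .$$
The sequence $F_n(t)$ is tight, locally uniformly in $t$. Tightness in $q$ follows from $|q|\le H_n$ and the energy bound, and tightness in $x$ from $|\dot X|\le1$. Consequently,
$$\|F(t)-\tilde u_j(t)\|_1\le\epsilon_j,\qquad F_n(t)\rightharpoonup F(t)\ \text{ in }L^1(\mathbb R^6)\text{ for every }t. \tag{4.2}$$
In particular $F(0)=F_0$.

By equi-integrability and tightness,
$$\iint a_nF_n(t)\to\iint aF(t) \tag{4.3}$$
whenever $a_n$ is uniformly bounded and converges to $a$ locally in measure. The choices $a_n=1$, $\psi(x)$ and $\psi(x)q/H_n$ give global and local conservation of mass. The choice $a_n=\min(H_n,k)$, followed by $k\to\infty$, gives $K(t)\le\liminf K_n(t)$. Hence $\mathcal E(t)\le\mathcal E(0)$, and in particular $\mu\in L^\infty(\mathbb R;L^1)$.

**Step 3: the wave equation.** Since $e^{2\phi_n}/H_n\le e^{\phi_n}$, (4.3) shows that for each $k$,
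$$\chi(\phi_n/k)\mu_n\to\chi(\phi/k)\mu\quad\text{in }\mathcal D'(\mathbb R^4).$$
We exclude concentration where $|\phi_n|$ is large by an argument like that of Strauss [Str] for semilinear waves. For $0\le\psi\in C_c^\infty(\mathbb R^4)$, test the wave equation with $\psi|\phi_n|$:
$$\int\psi|\phi_n|\mu_n=\int\partial_t\phi_n\,\partial_t(\psi|\phi_n|)-\nabla_x\phi_n\cdot\nabla_x(\psi|\phi_n|)\le C_\psi .$$
Since $\mu_n\ge0$, this gives $\int\psi(1-\chi(\phi_n/k))\mu_n\le C_\psi/k$. Hence $\mu_n\to\mu$ in $\mathcal D'$. Therefore $\Box\phi=-\mu$ and $\phi\in\mathcal W$.

**Step 4: renormalization.** Proposition 9 now applies to (4.1). It gives $L_\phi\beta(u_j)=0$ for $\beta\in\mathcal B$, and $u_j\in C(\mathbb R;L^1_{\rm loc})$. Letting $j\to\infty$ gives $L_\phi\beta(h)=0$, which is (1.5) by Lemma 10.

Finally, (D), (4.2) and tightness give $F\in C(\mathbb R;L^1)$. By (D) again, $f$ is continuous for local convergence in measure. ∎

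## 5. Proof of Theorem 2

The retarded and advanced fundamental solutions of $\Box$ are nonnegative. Since $\mu\ge0$, Duhamel's formula gives $\phi\le\phi_{\rm hom}$, as observed in [CR]. Thus $\phi\in\mathcal W^+$, and Proposition 7 provides $Z_t$.

Let $\beta\in\mathcal B$. By Lemma 10, (3.4), and (3.3) applied to $\phi^k$,
$$\partial_t(\chi_k\beta(F))+\operatorname{div}(b\chi_k\beta(F))=\beta(F)\Big(\partial_t+\frac qH\cdot\nabla_x\Big)\chi_k .$$
The right side is bounded by $C|\partial\phi|/k$. Letting $k\to\infty$ shows that $\beta(F)$ solves (3.2) with $g=0$.

By Proposition 8, $\beta(F(t))=w\circ Z_t^{-1}$ for some function $w$ and a.e. $t$. Both sides are continuous in $t$ for local convergence in measure. So the identity holds for all $t$, and $w=\beta(F_0)$. Since $\beta$ is arbitrary, $F(t)=F_0\circ Z_t^{-1}$.

If $F_0\in L^2$, then for $|t|\le T$,
$$\|f(t)\|_2^2=\iint e^{5\phi}F^2\,dq\,dx\le C_T\|F_0\|_2^2 .$$
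We may then let $\beta$ tend to the identity in (1.5), which gives (1.1). ∎

## 6. Proof of Theorem 3

Let $0\le w(p)\le N$. Splitting the integral at $|p|=\varrho$ and optimizing in $\varrho$ gives
$$\Big(\int\frac w{|p|}\Big)^{3/2}\le CN^{1/2}\int w,\qquad\Big(\int\frac w{|p|}\Big)^2\le CN\int|p|w. \tag{6.1}$$

**Lemma 11.** Suppose also that $\int\gamma w<\infty$. With $\mathbf p=(\gamma,p)$, let $\mu_w=\int w\,dp/\gamma$ and $\Sigma_w=\int\mathbf p\otimes\mathbf p\,w\,dp/\gamma$. Then
$$\mu_w^8\le CN^4\det\Sigma_w .$$

*Proof.* Assume $w\ne0$, so that $\Sigma_w$ is positive definite. Diagonalizing it simultaneously with the Minkowski form gives a Lorentz transformation $\Lambda$ with $\Lambda\Sigma_w\Lambda^{\mathsf T}$ diagonal. Replacing $\Lambda$ by $-\Lambda$ if necessary, we may assume that it preserves the upper hyperboloid. The measure $dp/\gamma$ is invariant and $|\det\Lambda|=1$. We may therefore assume
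$$\Sigma_w=\mu_w\operatorname{diag}(R_0^2,R_1^2,R_2^2,R_3^2),\qquad R_0\ge R_i>0 .$$

By Chebyshev's inequality, the box $\{|p_i|\le3R_i,\ i=1,2,3\}$ carries at least two thirds of $\mu_w$. The first inequality in (6.1), applied on this box, gives $\mu_w\le CN(R_1R_2R_3)^{2/3}$. Hence
$$\det\Sigma_w\ge\mu_w^4(R_1R_2R_3)^{8/3}\ge c\,\mu_w^8/N^4 .\qquad∎$$

Fix $T$, and let $\Pi=(-T,T)\times\mathbb R^3$. Constants may depend on $T$ and the solution, but not on the level $\lambda$ introduced below.

**Step 1: balance laws.** Let $\pi=(H,q)$. By (2.2), along almost every trajectory,
$$\frac d{dt}\pi=\frac{e^{2\phi}}H(\partial_t\phi,-\nabla_x\phi). \tag{6.2}$$
For $0\le W\le F_0$, let $F_W(t)=W\circ Z_t^{-1}$. Denote by $f_W$, $\mu_W$, $K_W$ the associated quantities, and set
$$\Sigma_W=\int\frac{\pi\otimes\pi}HF_W\,dq=\int\frac{\mathbf p\otimes\mathbf p}\gamma f_W\,dp .$$

Suppose $\mu_W\in L^2(\Pi)$. Then
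$$\int W\int_{-T}^T|\dot\pi|\,dt\,dy=\int_\Pi\mu_W|\partial\phi|\le C\|\mu_W\|_{L^2(\Pi)} .$$
So we may integrate $\frac d{dt}[\pi\,\psi(t,X)]$ against $W\,dt\,dy$. For $\psi\in C_b^1(\mathbb R^4)$ and $-T\le t_1<t_2\le T$, we obtain
$$\Big[\iint\psi\,\pi F_W\,dq\,dx\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int\Big(\Sigma_W\,\partial\psi+\psi\mu_W(\partial_t\phi,-\nabla_x\phi)\Big)dx\,dt. \tag{6.3}$$
Taking $\psi=1$ bounds $K_W(\pm T)$ by $K_W(0)+C\|\mu_W\|_{L^2(\Pi)}$. Taking general $\psi$ then gives
$$|\operatorname{Div}(\mathbf 1_\Pi\Sigma_W)|(\mathbb R^4)\le C\big(K_W(0)+\|\mu_W\|_{L^2(\Pi)}\big). \tag{6.4}$$

If $W$ is bounded, then so is $f_W$, since $\phi$ is bounded above. The second inequality in (6.1) then shows that $\mu_W\in L^2(\Pi)$.

**Step 2: $\mu\in L^2(\Pi)$.** For $\lambda\ge1$, take $W=\mathbf 1_{\{F_0>\lambda\}}$ and put
$$m_\lambda=|\{F_0>\lambda\}|,\qquad k_\lambda=K_W(0),\qquad Y_\lambda=\|\mu_W\|_{L^2(\Pi)}<\infty .$$
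We have $f_W\le C$ and $\iint f_W\,dp\,dx=\iint e^\phi F_W\,dq\,dx\le Cm_\lambda$. By (6.1),
$$\|\mu_W\|_{L^{3/2}(\Pi)}\le Cm_\lambda^{2/3}.$$
Lemma 11, Serre's inequality and (6.4) give
$$\|\mu_W\|_{L^{8/3}(\Pi)}\le C(k_\lambda+Y_\lambda)^{1/2}.$$
Interpolate using $\frac12=\frac37\cdot\frac23+\frac47\cdot\frac38$, and apply Young's inequality:
$$Y_\lambda\le Cm_\lambda^{2/7}(k_\lambda+Y_\lambda)^{2/7}\le\tfrac12(k_\lambda+Y_\lambda)+Cm_\lambda^{2/5}.$$
Thus $Y_\lambda\le k_\lambda+Cm_\lambda^{2/5}$.

We may assume $r<\infty$. Then $m_\lambda\le C\lambda^{-r}$ with $2r/5>1$, and $\int_1^\infty k_\lambda\,d\lambda\le K(0)$. Hence $\int_1^\infty Y_\lambda\,d\lambda<\infty$. Since
$$F_0=\min(F_0,1)+\int_1^\infty\mathbf 1_{\{F_0>\lambda\}}\,d\lambda,$$
Minkowski's inequality gives $\mu\in L^2(\Pi)$.

**Step 3: conservation.** We can now use (6.3) with $W=F_0$. Its first component gives
$$K(t)=K(0)+\int_0^t\!\!\int\mu\,\partial_t\phi,\qquad\partial_t\int\gamma f\,dp+\operatorname{div}_x\int pf\,dp=\mu\,\partial_t\phi .$$
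The wave equation has finite-energy data and source in $L^1_tL^2_x$. Linear theory gives $\partial\phi\in C([-T,T];L^2)$ and
$$\partial_t\tfrac12|\partial\phi|^2-\operatorname{div}_x(\partial_t\phi\nabla_x\phi)=-\mu\,\partial_t\phi,$$
together with the integrated form of this identity. Adding the particle and field identities proves (1.6) and $\mathcal E(t)=\mathcal E(0)$.

Finally, $\gamma f(t)\ge0$ is continuous for local convergence in measure, and its integral $K(t)$ is continuous. Scheffé's lemma gives $f\in C(\mathbb R;L^1_{\rm kin})$. ∎

## 7. Proof of Theorem 4

Let bars denote the classical solution, and let $(f,\phi)$ be a renormalized solution with the same data. By time reversal it suffices to work on $[0,T]$.

By Theorem 2, $F=F_0\circ Z_t^{-1}$ is bounded, so $\mu\in L^\infty_tL^2_x$ by (6.1). Both fields are bounded above. Also $\nabla_x\bar\phi$ is bounded, by Kirchhoff's formula and the compact spatial support of $\bar\phi-\phi_{\rm hom}$.

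Put $d=\phi-\bar\phi$ and $N(t)=\|d(t)\|_{H^1}$. The wave energy estimate gives
$$N(t)\le C\int_0^t\|\mu-\bar\mu\|_2\,ds. \tag{7.1}$$
For $\phi\le C$, the $\phi$-derivatives of $q/H$ and of $e^{2\phi}/H$ are $O(\langle q\rangle^{-1})$. Together with (3.1), this gives
$$|b-\bar b|\le C\langle q\rangle^{-1}(|d|+|\nabla_xd|). \tag{7.2}$$

Choose $R$ such that $|\bar b|\le R$ and $F_0=0$ for $|q|\ge R$. Then $\bar F$ is $C^1$ with compact support in $[0,T]\times\mathbb R^6$. Since
$$\frac d{dt}\bar F(t,Z_t)=\big((b-\bar b)\cdot\nabla_y\bar F\big)(t,Z_t)$$
and $Z_t$ preserves measure, we get
$$\|F(t)-\bar F(t)\|_2\le C\int_0^tN\,ds. \tag{7.3}$$

To control large momenta, let $w(s)=\sqrt{1+s_+^2}-1$. Then $0\le w'\le1$ and $(w')^2\le2w$. Evaluate $w$ and $w'$ at $|q|-R(1+t)$, and set $J(t)=\iint Fw\,dq\,dx$. This function is bounded on $[0,T]$, and $J(0)=0$.

For $|q|\ge R':=2R(1+T)+2$ we have $w\ge|q|/2$. Use Cauchy–Schwarz on $|q|\le R'$ and the second inequality in (6.1) on $|q|>R'$. This yields
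$$\Big\|\int\frac{Fw'}{\langle q\rangle}\,dq\Big\|_2+\Big\|\int_{|q|>R'}\frac F{\langle q\rangle}\,dq\Big\|_2\le CJ^{1/2}. \tag{7.4}$$

Along trajectories of $b$ we have $\frac d{dt}w\le w'|b-\bar b|$, because $|\bar b|\le R$. By (7.2) and (7.4), $J(t)\le C\int_0^tNJ^{1/2}ds$. Hence $J(t)^{1/2}\le C\int_0^tN\,ds$.

Split the integral for $\mu-\bar\mu$ at $|q|=R'$, noting that $\bar F=0$ for $|q|>R'$. By (7.3) and (7.4),
$$\|\mu-\bar\mu\|_2\le C\big(\|F-\bar F\|_2+\|d\|_2+J^{1/2}\big)\le CN(t)+C\int_0^tN\,ds .$$
Now (7.1) and Gronwall's lemma give $N=0$. Then (7.3) gives $F=\bar F$. ∎
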